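# Excitation spectrum of a mixture of two Bose gases in a ring potential: range of validity of the number-theoretic dispersion relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact many-body dispersion relation of two miscible Bose gases in a ring, with $N=N_A+N_B$ atoms and contact interactions of strength $g$. Roussou *et al.* conjectured that for $1\ll g\ll N$ the lowest excitation energy at angular momentum $L$ is the minimum of $m^2N_A+n^2N_B$ over integers with $mN_A+nN_B=L$, when the minimizing integers are of order unity. We prove this to leading order for $1\le g\le N^{1-\eta}$, with any fixed $\eta>0$, under a non-resonance condition. The condition holds for a fixed rational population ratio and for all but a vanishing fraction of the possible populations. Without it the conjecture is false. We also obtain an exact many-body form of the quasi-periodicity of the spectrum. No mean-field or Bogoliubov approximation is used.

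## I. INTRODUCTION

The response of a superfluid in a ring to rotation is governed by its yrast spectrum, the lowest energy $E(L)$ at angular momentum $L$ [1]. In a mixture each component can circulate with its own winding number. Windings $(m,n)$ carry angular momentum $mN_A+nN_B$ and kinetic energy

$$K(m,n)=m^2N_A+n^2N_B. \tag{1}$$

These states are well studied in mean-field theory. Equal couplings were treated in Refs. [2,3]. For unequal couplings, Wu *et al.* [4] derived conditions for a pair of plane waves to be the yrast state. Tang *et al.* [5] recently computed the critical curves numerically and found that they have asymptotes at simple rational concentrations.

Roussou *et al.* [6] went beyond mean-field theory by diagonalizing systems of up to twenty atoms. They found that the spectrum approximately repeats itself when the center of mass of either component is excited. They also conjectured that, for $1\ll g\ll N$, the energy $E(L)-E(0)$ is the minimum of Eq. (1) subject to $mN_A+nN_B=L$, provided that the minimizing integers are of order unity. This regime was beyond the reach of their numerics.

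The rigorous many-body results known to us do not reach it either. They concern the Gross-Pitaevskii limit [7], or the mean-field limit and its extension to slowly growing volumes [8,9]. The Bethe ansatz [10] does not apply to general couplings. The difficulty is one of scales. Bogoliubov theory gives a zero-point energy of order $(gN)^{3/2}$. For $g\gg1$ this exceeds both the energy of order $N$ that we want to compute and the energy $N\sqrt{gN}$ of a dark soliton. We therefore make all comparisons with the exact, unknown, ground-state energy.

We show that every yrast state with excitation energy of order $N$ has quantized circulation in each component. This gives the lower bound that the conjecture requires. We also show that the constraint on $L$ is not rigid, since a small mismatch is carried cheaply by sound. The conjecture fails when this makes a pair with lower kinetic energy available.

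Section II describes the model and states the theorem. Section III proves the upper bounds and Sec. IV the lower bound. Section V applies them to the conjecture, and Sec. VI gives a summary.

## II. MODEL AND APPROACH

As in Ref. [6], we take equal masses and units in which the single-particle energies are $m^2$. The Hamiltonian is

$$H=T+V=-\sum_{j=1}^N\partial_j^2+\sum_{i<j}U_{s_is_j}\,\delta(\theta_i-\theta_j), \tag{2}$$

where $\theta_j\in\mathbb R/2\pi\mathbb Z$ and $s_j\in\{A,B\}$ is the species of atom $j$. We write $U_{ss'}=2\pi gG_{ss'}$, where $G$ is a fixed positive-definite matrix with nonnegative entries. The gas is thus repulsive and miscible.

The ground state $\Psi_0$ of $H$, with no symmetry imposed, is unique and positive. Hence it is bosonic and has $L=0$, and its energy $E_0$ also bounds unsymmetrized trial states from below. We set $\bar H=H-E_0$ and $\Delta(L)=E(L)-E_0$, and denote by $\hat L_s$ the angular momentum of component $s$.

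For the lower bound we fix $x_0,\eta>0$ and assume

$$N_A,N_B\ge x_0N,\qquad 1\le g\le N^{1-\eta}. \tag{3}$$

The basic scales are

$$\gamma=gN,\qquad \xi=\gamma^{-1/2},\qquad Q=N\xi=\sqrt{N/g},\qquad \sigma=Q^{-1/15}. \tag{4}$$

Up to constants, $\gamma$ is the chemical potential, $\xi$ the healing length, and $Q$ the number of atoms per healing length. The small parameter is $\sigma\le N^{-\eta/30}$.

Positive constants $c,C$ depend only on $G,x_0,\eta$, and on a fixed integer $k$ where one appears in Sec. IV. A quantity is *negligible* if it decays faster than every power of $N$. Operator inequalities are meant as quadratic forms.

**Theorem.** *(a) For all $N$, all $g>0$, and all integers $L,m,n,k$,*

$$\left|\sqrt{\Delta(L+mN_A+nN_B)}-\sqrt{\Delta(L)}\right|\le\sqrt{K(m,n)}, \tag{5}$$

$$\Delta(k)\le C|k|\sqrt{k^2+gN}. \tag{6}$$

*(b) Assume Eq. (3) and let $N$ be sufficiently large. If $\Delta(L)\le N/\sigma$, there are integers $m,n$ such that*

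$$\begin{gathered}|L-mN_A-nN_B|\le C\sigma\sqrt{N\,[N+\Delta(L)]},\\ \Delta(L)\ge(1-C\sigma)K(m,n).\end{gathered} \tag{7}$$

*If only one pair satisfies Eq. (7), then in every yrast state $\langle\hat L_A\rangle=mN_A$ and $\langle\hat L_B\rangle=nN_B$, with errors $O(\sigma\sqrt{N[N+\Delta(L)]})$.*

The proof of (b) has three parts. We first show that a local density defect costs energy relative to the exact ground state. It follows that the coarse-grained field has no zeros, so its winding numbers are defined. We then show that the winding numbers determine the currents. Zero-point motion drops out of this last comparison because the current is odd under time reversal.

## III. EXCITATION SPECTRUM – UPPER BOUNDS

### A. Collective excitation and quasi-periodicity

For real $u_A,u_B$, the inequality $|(\partial_j-iu_{s_j})\Phi|\ge|\partial_j|\Phi||$ gives

$$\bar H-2\sum_su_s\hat L_s+\sum_su_s^2N_s\ge0 .$$

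Optimizing over $u_s$, we find for every normalized state

$$\langle\bar H\rangle\ge \langle\hat L_A\rangle^2/N_A+\langle\hat L_B\rangle^2/N_B. \tag{8}$$

Following Ref. [6], multiply an yrast state by $e^{im\theta_j}$ for each $A$ atom and by $e^{in\theta_j}$ for each $B$ atom. The angular momentum increases by $mN_A+nN_B$, and the excitation energy becomes

$$\Delta(L)+2m\langle\hat L_A\rangle+2n\langle\hat L_B\rangle+K(m,n).$$

By Eq. (8) and the Cauchy-Schwarz inequality, this is at most $[\sqrt{\Delta(L)}+\sqrt{K(m,n)}]^2$. The same argument with $(-m,-n)$ completes the proof of Eq. (5).

### B. Elementary excitations

Equation (6) is a sum-rule bound of the Feynman-Puff type [11]. We derive it for contact interactions.

For $k\ne0$ let $\Phi=\sum_j\cos(k\theta_j)\Psi_0$ and $M_i=\langle\Phi,\bar H^i\Phi\rangle$. Only the angular momenta $\pm k$ occur in $\Phi$, so $\Delta(k)^2\le M_3/M_1$. Direct calculation gives $M_1=Nk^2/2$ and $\bar H\Phi=2kD\Psi_0$, where

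$$D=\sum_j\left(\sin k\theta_j\,\partial_j+\tfrac k2\cos k\theta_j\right).$$

The unitary $e^{\tau D}$ changes variables by the flow $\phi_\tau$ of the vector field $\sin k\theta$. With $u_\tau=\phi_\tau'\circ\phi_\tau^{-1}$, the energy of $e^{\tau D}\Psi_0$ is

$$\sum_j\left\|\left[u_\tau(\theta_j)\partial_j+\tfrac12u_\tau'(\theta_j)\right]\Psi_0\right\|^2+\sum_{i<j}U_{s_is_j}\langle u_\tau(\theta_i)\delta(\theta_i-\theta_j)\rangle_{\Psi_0}.$$

This is smooth in $\tau$ and minimal at $\tau=0$. There $u_0=1$, and for $i=1,2$ we have $\partial_\tau^iu=O(|k|^i)$ and $\partial_\tau^iu'=O(|k|^{i+1})$. The second derivative of the energy is therefore at most $C(k^2E_0+k^4N)$.

A constant trial function gives $E_0\le C\gamma N$. Since $\bar H\Psi_0=0$, lower semicontinuity of the form yields

$$\|\bar H^{1/2}D\Psi_0\|^2\le\liminf_{\tau\to0}\tau^{-2}\|\bar H^{1/2}e^{\tau D}\Psi_0\|^2\le Ck^2N(\gamma+k^2).$$

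Thus $M_3\le Ck^4N(\gamma+k^2)$, which proves Eq. (6).

## IV. EXCITATION SPECTRUM – LOWER BOUND

From now on we assume Eq. (3), with $N$ large. The lemmas of this section remain valid, with the same scales, if the populations are changed by a factor between $1/2$ and $2$.

### A. Energy cost of a local defect

Let $\mathbf N=(N_A,N_B)$, $\rho=\mathbf N/2\pi$, and $\mu=U\rho$. For a weight $p(\theta)$, let $T[p]$ and $V[p]$ be the kinetic and interaction forms with weight $p$, and let $\mu[p]=\sum_j\mu_{s_j}p(\theta_j)$.

For an interval $I$, write $T_I=T[1_I]$ and $V_I=V[1_I]$. The vector $\nu_I$ counts the atoms of each species in $I$, and $|\nu_I|$ is their total number. We use the scales

$$d=\xi Q^{-1/3},\qquad \ell=\xi Q^{1/3},\qquad\kappa=Q^{-2/3}.$$

They satisfy $1/(Nd)=d/\ell=1/(\gamma\ell^2)=\kappa$. Since $g\ge1$, also $\ell\le\kappa$.

Divide the ring into cells $J$ with lengths in $[d,2d]$. The Appendix shows that, for a suitable constant $C_0$,

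$$\begin{aligned}\mathcal E_J&:=\tfrac14T_J+V_J-\mu\cdot\nu_J+\tfrac12|J|\,\rho\cdot U\rho+C_0\gamma\\&\ge c\left(T_J+\frac gd\big|\nu_J-|J|\rho\big|^2\right).\end{aligned} \tag{9}$$

In particular,

$$V_J+\gamma|\nu_J|\le C(\mathcal E_J+\gamma Nd). \tag{10}$$

We first estimate the exact chemical potentials $D_s=E_0(\mathbf N)-E_0(\mathbf N-\mathbf e_s)$. Adding an atom in the uniform orbital shows that $D_s\le\mu_s$, for any populations.

Conversely, $D_s$ is at least the ground-state expectation of the terms of $H$ that involve a given atom of species $s$. Summing over atoms, and summing Eq. (9) over cells, we obtain

$$\sum_sN_sD_s\ge\langle T+2V\rangle\ge\mu\cdot\mathbf N-C\kappa\gamma N.$$

Hence $\mu_s-C\kappa\gamma\le D_s\le\mu_s$.

Now add $\mathbf N^+$ atoms one at a time, with $|\mathbf N^+|\le N\ell$, and then remove any numbers $\mathbf N^-$. The addition changes $\mu$ by $O(\gamma\ell)=O(\kappa\gamma)$, so

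$$E_0(\mathbf N+\mathbf N^+-\mathbf N^-)\ge E_0+\mu\cdot(\mathbf N^+-\mathbf N^-)-C\kappa\gamma\left(|\mathbf N^+|+|\mathbf N^-|\right). \tag{11}$$

**Lemma 1.** *Let $I$ be a union of adjacent cells with $|I|\le2\xi$. Put $Z_I=\sum_{J\subset I}|\nu_J-|J|\rho|$ and $\mathcal M=\bar H+\gamma Q^{2/3}$. Then*

$$T_I+gZ_I^2/|I|\le C\mathcal M, \tag{12}$$

$$V_I+\gamma|\nu_I|+g|\nu_I|^2/|I|\le C(\mathcal M+\gamma N|I|). \tag{13}$$

*Proof.* We replace part of the gas near $I$ by fresh atoms, using a random localization of the type described in Ref. [12]. Let $p(\theta)=\frac12e^{-\mathrm{dist}(\theta,x)/\ell}$ with $x\in I$. For a set $S$ of atoms define

$$\Phi_S=\Phi\prod_{j\in S}p(\theta_j)^{1/2}\prod_{j\notin S}[1-p(\theta_j)]^{1/2}.$$

Then $\sum_S|\Phi_S|^2=|\Phi|^2$.

Treat the coordinates in $S$ as parameters. To the remaining atoms add $N_s^+=\lfloor\rho_s\int p\rfloor$ atoms of species $s$ in the orbital $(p/\int p)^{1/2}$. Apply Eq. (11) to this trial state and sum over $S$. The contributions to its energy are as follows.

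* The remaining atoms have kinetic energy $\sum_j\|\partial_j([1-p(\theta_j)]^{1/2}\Phi)\|^2$. Since $|p'|\le p/\ell$, this is bounded by the form $T-\frac12T[p]+C\kappa\mu[p]$.
* Their mutual interaction is $V[(1-p)^2]$.
* Their interaction with the new atoms is at most $\mu[p(1-p)]$.
* The new atoms have energy at most $\frac12\rho\cdot U\rho\int p^2+C\kappa\gamma N\ell$.

The right side of Eq. (11) sums to at least

$$E_0+\rho\cdot U\rho\int p-(1+C\kappa)\mu[p]-C\kappa\gamma N\ell.$$

With $\tilde p=2p-p^2$, and using $\kappa N\ell=Q^{2/3}$, we conclude that

$$\bar H+C\gamma Q^{2/3}\ge\tfrac14T[\tilde p]+V[\tilde p]-(1+C\kappa)\mu[\tilde p]+\tfrac12\rho\cdot U\rho\int\tilde p.$$

On a cell, $\tilde p$ exceeds its minimum $\tilde p_J$ by a factor of at most $1+C\kappa$. Also $\sum_J\tilde p_J\le C\ell/d=CQ^{2/3}$. Equation (10) gives $\kappa\gamma|\nu_J|\le C\kappa\mathcal E_J+C\gamma$, so

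$$\sum_J\tilde p_J\mathcal E_J\le C\mathcal M.$$

All terms are nonnegative, and $\tilde p_J\ge c$ for $J\subset I$. The lemma follows from Eqs. (9) and (10) and the Cauchy-Schwarz inequality. ∎

### B. Fluctuations of the local condensate

We introduce a length and an imaginary time,

$$a=\sigma^3\xi,\qquad t=\sigma^2/\gamma.$$

Let $f\ge0$ be a fixed smooth even bump, rescaled to have support $[-a,a]$ and $\int f^2=1$. We take it constant on $[-a/2,a/2]$. Put $f_x(\theta)=f(\theta-x)$ and $I_x=[x-a,x+a]$.

For a given species $s$, with field operator $\psi_s$, define

$$b=\int f_x\psi_s,\qquad b'=\partial_xb,\qquad\bar\nu=\rho_s\Big(\int f\Big)^2.$$

Here $\bar\nu$ is of order $Na=\sigma^3Q$. We consider two local counters,

$$\mathcal N_1=b^\dagger b,\qquad\mathcal N_2=\Big(\int f\Big)\sum_{j:\,s_j=s}f_x(\theta_j).$$

**Lemma 2.** *For $\mathcal N=\mathcal N_1$ or $\mathcal N_2$, and a suitable $C$, the operator $1(|\mathcal N-\bar\nu|>C\sigma\bar\nu)\,e^{-t\bar H}$ has negligible norm, uniformly in $x$.*

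*Proof.* Take $I=I_x$ in Lemma 1. The Poincaré inequality gives $0\le\mathcal N_2-\mathcal N_1\le Ca^2T_I$. Replacing $f$ by a constant on each cell gives $|\mathcal N_2-\bar\nu|\le CZ_I+C(d/a)\bar\nu$, where $d/a=\sigma^2$. We use $Z_I\le\sigma\bar\nu+Z_I^2/(\sigma\bar\nu)$, Eq. (12), and $Q^{2/3}=\sigma^5Q$. This yields

$$\pm(\mathcal N-\bar\nu)\le C\sigma\bar\nu+C\bar H/(\sigma\gamma). \tag{14}$$

Let $\Gamma=e^{\alpha\mathcal N}$ with $|\alpha|\le\sigma^5$. For $\mathcal N_2$,

$$\mathrm{Re}\,\Gamma H\Gamma^{-1}\ge H-C\alpha^2|\nu_I|/a^2.$$

For $\mathcal N_1$, conjugation replaces $\psi_s$ by $\psi_s+(e^{\pm\alpha}-1)f_xb$ on the two sides of the normal-ordered form. The real part is even in $\alpha$, so there is no linear term. The remainder consists of integrals over $I$. We bound them by the Cauchy-Schwarz inequality, using $f^2\le C/a$, $\int f'^2\le C/a^2$, and the one-body inequality $|f_x\rangle\langle f_x|\le1_I$. In both cases Lemma 1 then gives

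$$\begin{aligned}\mathrm{Re}\,\Gamma\bar H\Gamma^{-1}&\ge\bar H-C\alpha^2\left(T_I+V_I+\frac{|\nu_I|}{a^2}+\frac{g|\nu_I|^2}{a}\right)\\&\ge\bar H-C\sigma^4(\bar H+\gamma\bar\nu).\end{aligned} \tag{15}$$

We now use an exponential weight, as in Davies' method for heat kernels [13]. Set

$$u(\tau)=e^{\pm\sigma^5(\tau/t)(\mathcal N-\bar\nu)}e^{-\tau\bar H}\Xi.$$

By Eqs. (14) and (15),

$$\tfrac12\partial_\tau\|u\|^2\le\left\langle u,\left[C\sigma^6\bar\nu/t-(1-C\sigma^2)\bar H\right]u\right\rangle\le C\sigma^6\bar\nu\|u\|^2/t.$$

Therefore $\|e^{\pm\sigma^5(\mathcal N-\bar\nu)}e^{-t\bar H}\|\le e^{C\sigma^6\bar\nu}$. Since $\sigma^6\bar\nu$ is of order $Q^{2/5}$, the lemma follows from Markov's inequality. ∎

Applying the lemma at $x\pm a/2$ also shows that $I_x$ contains at most $CNa$ atoms, up to negligible probability.

### C. Local flatness of positive states

We use two standard facts [14,15]. First, contact potentials of either sign obey the Feynman-Kac formula. A repulsive contact potential contributes a path weight $e^{-\mathcal A}$, where $\mathcal A\ge0$ is a sum of Brownian local times, and its negative contributes $e^{\mathcal A}$. Second, by Khasminskii's lemma, if $\mathbb E\mathcal A\le1/2$ for all starting points, then $\mathbb Ee^{\mathcal A}\le2$.

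Tag a fixed number $k$ of atoms of species $s$. Denote their coordinates by $Y$ and all other coordinates by $X$.

**Lemma 3.** *Let $\Theta=e^{-t\bar H}\Xi$, with $\Xi\ge0$ and $\|\Xi\|\le C$. For each $x$ there are nonnegative functions $\Theta_*(X)$ and $\varrho(X)$ such that*

$$|\Theta(Y,X)-\Theta_*(X)|\le C\sigma\Theta_*(X)+\varrho(X),\qquad Y\in I_x^k. \tag{16}$$

*The $L^2$ norm of $\varrho$ is negligible, uniformly in $x$.*

*Proof.* Write $H=H^0+W$, where $W$ contains the interactions involving a tagged atom. Then $H^0=-\nabla_Y^2+H'$, and the ground-state energy of $H'$ satisfies $E_0'\ge E_0-C\gamma$.

On an interval of length $\xi$ containing $y$,

$$|u(y)|^2\le\frac2\xi\int|u|^2+2\xi\int|u'|^2.$$

Together with Lemma 1 for $H'$, and $g\xi=1/Q$, this bounds the potential of the untagged atoms at any point by $C\gamma+C(H'-E_0')/Q$. The same inequality bounds the interaction among the tagged atoms by $C(\gamma-\nabla_Y^2)/Q$. With $\beta=\sigma^{-2}\ll Q$, it follows that

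$$H^0-\beta W-E_0\ge-C\beta\gamma=-C/t. \tag{17}$$

Let $\mathcal A$ be the path functional of $W$, and let $\Theta^0=e^{-t(H^0-E_0)}\Xi$. Since $1\ge e^{-\mathcal A}\ge e^{-\sigma}-e^{\beta(\mathcal A-\sigma)}$, we have

$$\Theta^0\ge\Theta\ge e^{-\sigma}\Theta^0-e^{-1/\sigma}\Theta^1,\qquad\Theta^1=e^{-t(H^0-\beta W-E_0)}\Xi. \tag{18}$$

We claim that $\|\sup_Y\Theta^1\|_{L^2}\le N^C$. Split off a time $t_1=N^{-8}$ and write $\Theta^1=e^{-t_1(H^0-\beta W-E_0)}\Xi_1$. By Eq. (17), $\|\Xi_1\|\le C$.

During the time $t_1$, $\mathbb E[2\beta\mathcal A]\le C\beta gN\sqrt{t_1}\le1/2$, and $t_1E_0\le1$. Khasminskii's lemma and the Cauchy-Schwarz inequality give $(\Theta^1)^2\le Ce^{t_1\nabla^2}\Xi_1^2$. The heat kernel in $Y$ is at most $Ct_1^{-k/2}$, which proves the claim.

It remains to treat $\Theta^0$. It is the Gaussian convolution in $Y$, at time $t$, of the nonnegative periodic function $\Xi'=e^{-t(H'-E_0)}\Xi$, and $\|\Xi'\|\le C$. Split the convolution according to whether the integration point lies within distance $\xi$ of $(x,\dots,x)$.

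In the near part, moving $Y$ within $I_x^k$ changes the kernel by a factor $e^{O(a\xi/t)}=1+O(\sigma)$. We let $\Theta_*$ be the near part at $Y=(x,\dots,x)$. Since $\xi^2/t=\sigma^{-2}$, the far part is at most $N^Ce^{-c/\sigma^2}\|\Xi'(\cdot,X)\|_{L^2}$. Equation (18) now gives Eq. (16). ∎

### D. Angular momentum of the local condensate

**Lemma 4.** *Let $N\le\lambda\le2N/\sigma$ and $v=\sqrt{\lambda/N}$. For every normalized $\Phi$ in the spectral subspace $\bar H\le\lambda$, and every fixed $k\ge1$,*

$$\frac1{2\pi\bar\nu^k}\oint\mathrm{Im}\,\langle b^{\dagger k}b^{k-1}b'\rangle\,dx=\frac{\langle\hat L_s\rangle}{N_s}+O(\sigma v). \tag{19}$$

*Proof.* We first construct a positive function that dominates $\Phi$. Put

$$\Xi_0=e^{t\bar H}(1+\bar H/\lambda)\Phi,\qquad\Theta=e^{-t\bar H}(1+\bar H/\lambda)^{-1}|\Xi_0|.$$

Since $t\lambda\le2$, we have $\|\Xi_0\|\le C$, so Lemmas 2 and 3 apply to $\Theta$. The semigroup and the resolvent preserve positivity. Hence $|\Phi|\le\Theta$ and $(\bar H+\lambda)\Theta\ge0$. By the Feynman-Kac formula, $\Theta$ is bounded away from zero.

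Write $\Phi=\Theta F$, so that $|F|\le1$. Integration by parts gives

$$\int\Theta^2|\nabla F|^2=\langle\Phi,(\bar H+\lambda)\Phi\rangle-\langle(\bar H+\lambda)\Theta,|F|^2\Theta\rangle\le2\lambda.$$

By Bose symmetry, for each atom $j$,

$$\int\Theta^2|\partial_jF|^2\le Cv^2. \tag{20}$$

No zero-point energy appears in this bound.

Tag the atoms $1,\dots,k$ of species $s$. Let $[u]$ be the average of $u$ over $Y$ with density $\varphi(Y)=\prod_{j\le k}(f_x(y_j)/\int f)$. Let $\mathrm{av}$ be the uniform average over $I_x^k$. The left side of Eq. (19) equals

$$(2\pi)^{k-1}\left(1+O(N^{-1})\right)\oint dx\int dX\;\mathrm{Im}\,\overline{[\Phi]}\,[\partial_1\Phi]. \tag{21}$$

Call $X$ good if $\varrho\le\sigma\Theta_*$ and at most $CNa$ of its atoms lie in $I_x$. By Lemmas 2 and 3, $\Theta$ has negligible norm on the set where $Y\in I_x^k$ and $X$ is not good. Since $\|\partial_1\Phi\|\le N^C$, this set contributes negligibly to Eq. (21), and to the same integral of $[\mathrm{Im}\,\bar\Phi\partial_1\Phi]$.

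For good $X$ we have $\Theta=\Theta_*(1+O(\sigma))$ on $I_x^k$. Integration by parts gives

$$\mathrm{Im}\,\overline{[\Phi]}[\partial_1\Phi]=-\iint\varphi(Y)\,\partial_1\varphi(Y')\,\Theta(Y)\Theta(Y')\,\mathrm{Im}\big(\bar F(Y)F(Y')\big).$$

We make three replacements, using $\varphi+a|\partial_1\varphi|\le Ca^{-k}$ and the Poincaré inequality on the cube.

1. Replace $\Theta(Y)\Theta(Y')$ by $\Theta_*^2$. Since $|\mathrm{Im}\,\bar F(Y)F(Y')|\le|F(Y)-F(Y')|$, the error is at most $C\sigma\Theta_*^2\,\mathrm{av}|\nabla_YF|$. The result is $\Theta_*^2\,\mathrm{Im}\,\overline{[F]}[\partial_1F]$.
2. Replace $\overline{[F]}[\partial_1F]$ by $[\bar F\partial_1F]$. The difference is a covariance, so the error is at most $Ca\Theta_*^2\,\mathrm{av}|\nabla_YF|^2$.
3. Restore $\Theta^2$ inside the average, with the same error as in step 1. The result is $[\mathrm{Im}\,\bar\Phi\partial_1\Phi]$.

Since $a\le\sigma/v$, the total error is at most

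$$C\sigma\,\mathrm{av}\left\{\Theta^2\left(v+|\nabla_YF|^2/v\right)\right\}. \tag{22}$$

To integrate Eq. (22), consider the term with $\partial_1F$. The other terms are treated identically. Enlarge the good set to the symmetric event that $I_x$ contains at most $CNa+k$ atoms, and average over the choice of the labels $2,\dots,k$. On this event the product of their indicators of $I_x$ averages to at most $Ca^{k-1}$. Integrating the indicator of atom 1 over $x$ gives $2a$. These factors cancel the normalization of $\mathrm{av}$. By Eq. (20), the integrated error is $O(\sigma v)$.

Finally, perform the same average over labels in $\oint dx\int dX\,[\mathrm{Im}\,\bar\Phi\partial_1\Phi]$. By Lemma 2 for $\mathcal N_2$, the product $\prod_{j=2}^k(f_x(y_j)/\int f)$ averages to $(2\pi)^{1-k}(1+O(\sigma))$, outside a set of negligible probability. Excluding repeated labels changes this only by a relative amount $O(1/Na)$. Moreover,

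$$\int|\mathrm{Im}\,\bar\Phi\partial_1\Phi|\le\int\Theta^2|\partial_1F|\le Cv,\qquad\int\mathrm{Im}\,\bar\Phi\partial_1\Phi=\frac{\langle\hat L_s\rangle}{N_s}.$$

This proves Eq. (19). ∎

### E. Winding numbers and proof of part (b)

Let $\Psi$ be a normalized yrast state with $\Delta=\Delta(L)\le N/\sigma$, and put $\lambda=N+\Delta$. Since $\Psi=e^{-t\bar H}(e^{t\Delta}\Psi)$ and $t\Delta\le1$, Lemma 2 applies to $\Psi$.

**Coherent states.** We use coherent states $|z\rangle$ for the plane-wave modes of both species with angular momenta up to $\Lambda=N^2$ in absolute value. The anti-Wick operator [16]

$$\mathrm{Op}(\chi)=\int\chi(z)|z\rangle\langle z|\,dz$$

acts as the identity on the other modes, and $\mathrm{Op}(1)=1$. Let $\mathbb P_\Xi$ be the Husimi measure $\|\langle z|\Xi\rangle\|^2dz$ of a vector $\Xi$, with expectation $\mathbb E_\Xi$. For the annihilation operator $c_l$ of a retained mode, the standard rules are

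$$\begin{gathered}\|\mathrm{Op}(\chi)\Xi\|^2\le\mathbb E_\Xi|\chi|^2,\qquad[c_l,\mathrm{Op}(\chi)]=\mathrm{Op}(\partial_{\bar z_l}\chi),\\ c_l\mathrm{Op}(\chi)=\mathrm{Op}(z_l\chi),\qquad c_l^\dagger\mathrm{Op}(\chi)=\mathrm{Op}(\bar z_l\chi-\partial_{z_l}\chi).\end{gathered} \tag{23}$$

For normalized vectors with at most $N$ atoms, each moment of $|z|$ is bounded by a power of $N$.

Let $z_s(\theta)$ be the classical field of species $s$, and define

$$\zeta_s(x)=\bar\nu^{-1/2}\int f_xz_s.$$

The Fourier tail of $f$ beyond $\Lambda$ is negligible. Hence the operator of a fixed polynomial in $\zeta_s,\bar\zeta_s,\zeta_s'$ equals the corresponding antinormally ordered polynomial in $b,b^\dagger,b'$, up to a negligible error.

**Absence of zeros.** For one mode with $j$ quanta, the Husimi law of $|z|^2$ is a gamma distribution with mean and variance $j+1$. Lemma 2 and $\bar\nu\ge\sigma^{-2}$ therefore give

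$$\mathbb E_\Psi(|\zeta_s(x)|^2-1)^{2k}\le C\sigma^{2k}$$

for every fixed $k$. Define

$$\Pi_k=\sum_s\oint(|\zeta_s|^2-1)^{2k}dx,\qquad\mathcal G=\left\{z:\ \big||\zeta_s(x)|^2-1\big|<\sigma^{1/2}\ \text{for all }x,s\right\}.$$

Then $\mathbb E_\Psi\Pi_k^2\le C\sigma^{4k}$.

A trigonometric polynomial $u$ of degree $j$ satisfies $\sup|u|^2\le(2j+1)\oint|u|^2/2\pi$. Hence $\Pi_k\ge c\sigma^k/\Lambda$ outside $\mathcal G$. As $k$ is arbitrary, $\mathbb P_\Psi(\mathcal G^c)$ is negligible.

On $\mathcal G$, each $\zeta_s$ has an integer winding number $w_s$, with $|w_s|\le\Lambda$. We approximate it by the polynomial

$$\omega_s=\frac1{2\pi}\oint q(|\zeta_s|^2)\,\mathrm{Im}(\bar\zeta_s\zeta_s')\,dx,\qquad q(u)=\frac{1-(1-u)^r}{u},$$

where $r=\lceil900/\eta\rceil$. Bernstein's inequality, $\sup|\zeta_s'|\le\Lambda\sup|\zeta_s|$, gives on $\mathcal G$

$$|\omega_s-w_s|\le C\Lambda\sigma^{r/2}\le N^{-12}. \tag{24}$$

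We have $[b,b^\dagger]=1$ and $[b',b^\dagger]=0$. Normal ordering therefore turns each monomial of $\mathrm{Op}(\omega_s)$ into the operator of Lemma 4, plus operators of the same type multiplied by powers of $1/\bar\nu$. Also $q(1)=1$, and $|\langle\hat L_s\rangle|\le CvN_s$ by Eq. (8). Thus, in every normalized state of the spectral subspace $\bar H\le\lambda$,

$$\langle\mathrm{Op}(\omega_s)\rangle=\langle\hat L_s\rangle/N_s+O(\sigma v). \tag{25}$$

**Selection of one pair of windings.** There are at most $9N^4$ possible pairs. Some pair $(m,n)$ therefore has probability at least $N^{-8}$. We prove Eq. (7) for every such pair.

Choose a smooth function $0\le\vartheta\le1$ that equals one on $[-\frac14,\frac14]$ and vanishes outside $[-\frac34,\frac34]$. Put

$$\chi=\vartheta(\omega_A-m)\,\vartheta(\omega_B-n),\qquad O=\mathrm{Op}(\chi),\qquad\Phi=O\Psi.$$

The symbol $\chi$ is invariant under rotations and under the two global phase changes. Hence $\Phi$ has the same populations and angular momentum as $\Psi$. Furthermore, $\|O\|\le1$ and $\|\Phi\|\ge\langle\Psi,O\Psi\rangle\ge N^{-8}$.

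By Eq. (24), all derivatives of $\chi$ vanish on $\mathcal G$. Elsewhere each is bounded by a power of $N(1+|z|)$. Let $P$ be a polynomial of fixed degree, with coefficients bounded by a power of $N$. Equation (23) shows that $\mathrm{Op}(P\,\partial^\alpha\chi)\Psi$ is negligible for $\alpha\ne0$. Consequently,

$$\mathrm{Op}(P)\Phi=\mathrm{Op}(P\chi)\Psi+\text{negligible}. \tag{26}$$

Taking $P=\Pi_k$ gives $\mathbb E_\Phi\Pi_k\le C\sigma^{2k}$. So $\mathbb P_\Phi(\mathcal G^c)$ is negligible, and so is $\mathrm{Op}(\partial^\alpha\chi)\Phi$ for $\alpha\neq0$. Taking $P=\omega_A-m$ and $P=\omega_B-n$ gives

$$\|(\mathrm{Op}(\omega_A)-m)\Phi\|+\|(\mathrm{Op}(\omega_B)-n)\Phi\|\le CN^{-12}. \tag{27}$$

**Energy of the selected state.** The Hamiltonian is a sum, with nonnegative coefficients, of terms $\oint B^\dagger B\,dy$. Here $B=\psi_s'(y)$ or $B=\psi_s(y)\psi_{s'}(y)$. With $B_1=[B,O]$, expansion gives

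$$\|BO\Psi\|^2-\mathrm{Re}\langle BO^2\Psi,B\Psi\rangle=\|B_1\Psi\|^2+\mathrm{Re}\langle OB_1\Psi-B_1\Phi,B\Psi\rangle. \tag{28}$$

Because $\Psi$ is an eigenstate, the left sides sum to $\langle\Phi,[H-E(L)]\Phi\rangle$.

By Eq. (23), $B_1$ is a sum of polynomially many terms $\mathrm{Op}(\partial^\alpha\chi)$ and $\psi_s(y)\mathrm{Op}(\partial^\alpha\chi)$, with $\alpha\ne0$ and polynomially bounded coefficients. Since $\oint\psi_s^\dagger\psi_s\le N$ on the vectors involved, $\oint\|B_1\Psi\|^2dy$ and $\oint\|B_1\Phi\|^2dy$ are negligible. The terms $\oint\|B\Psi\|^2dy$, with their coefficients, sum to $E(L)\le N^C$. Hence $\langle\Phi,[H-E(L)]\Phi\rangle$ is negligible.

In the sector of angular momentum $L$ we have $H\ge E(L)$. Projecting $\Phi$ onto $H\le E(L)+1$ therefore changes it negligibly. Normalize the projected vector. By Eq. (27), the expectations of $\mathrm{Op}(\omega_A)$ and $\mathrm{Op}(\omega_B)$ in it are $m+O(N^{-4})$ and $n+O(N^{-4})$. Equation (25) then gives

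$$\langle\hat L_A\rangle=mN_A+O(\sigma\sqrt{N\lambda}),\qquad\langle\hat L_B\rangle=nN_B+O(\sigma\sqrt{N\lambda}). \tag{29}$$

The two expectations add up to $L$, which is the first inequality of Eq. (7).

Equation (8) gives $\sqrt{K(m,n)}\le\sqrt{\Delta+1}+C\sigma\sqrt\lambda$, and so $K(m,n)\le\Delta+C\sigma(N+\Delta)$. Either $K(m,n)=0$ or $K(m,n)\ge x_0N$. In both cases the second inequality follows.

Finally, suppose that only one pair satisfies Eq. (7). Every other pair then has probability below $N^{-8}$. Hence $\mathbb E_\Psi\omega_A=m+O(N^{-2})$ and $\mathbb E_\Psi\omega_B=n+O(N^{-2})$. By Eq. (25), Eq. (29) holds for $\Psi$ itself. This completes the proof of the theorem. ∎

## V. DISPERSION RELATION AND THE MINIMIZATION OF THE KINETIC ENERGY

### A. When the conjecture holds

Let $L=mN_A+nN_B$, with $K=K(m,n)\le N/\sigma$. We call $(m,n)$ *non-resonant* if every pair with $K(m',n')<K$ satisfies

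$$|L-m'N_A-n'N_B|>C\sigma\sqrt{N(N+K)}, \tag{30}$$

with the constant of Eq. (7).

**Corollary.** *Under the hypotheses of part (b), every non-resonant pair satisfies*

$$\left[1-C\left(\frac gN\right)^{1/30}\right]K(m,n)\le E(L)-E(0)\le K(m,n). \tag{31}$$

Indeed, Eq. (5) gives $\Delta(L)\le K$. By Eq. (30), the pair supplied by part (b) then has kinetic energy at least $K$.

The condition is easy to check when $m$ and $n$ are bounded, since there are only finitely many competitors. It can fail only if $|iN_A+jN_B|=O(\sigma N)$ for some bounded integers $(i,j)\ne(0,0)$. This excludes a fraction $O(\sigma)$ of the possible values of $N_A$. In particular, if $N_A/N$ tends to an irrational number, Eq. (31) holds for every fixed pair at large $N$.

The conjecture also holds for a fixed rational ratio $N_A:N_B$. The greatest common divisor $N_0$ of the populations is then proportional to $N$, and distinct values of $mN_A+nN_B$ differ by at least $N_0$. For every multiple $L$ of $N_0$ in $[0,N]$, the minimizing pair is therefore non-resonant. If instead $L$ stays a distance $cN$ from these multiples, Eq. (7) forces $\Delta(L)>N/\sigma$.

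For example, take $N_A:N_B=4:1$, as in Ref. [6]. The exact many-body energies have the following limits.

| $L/N$ | 0 | 0.2 | 0.4 | 0.6 | 0.8 | 1 |
|---|---|---|---|---|---|---|
| $(m,n)$ | (0,0) | (0,1) | (0,2) | (1,−1) | (1,0) | (1,1) |
| $\lim\Delta(L)/N$ | 0 | 0.2 | 0.8 | 1 | 0.8 | 1 |

At every other limiting value of $L/N$ in $[0,1]$, $\Delta(L)/N$ diverges. At those values Eq. (5) gives

$$\Delta(L+N_B)/\Delta(L)=1+O(\sigma^{1/2}).$$

Thus the quasi-periodicity observed in Ref. [6] becomes exact to leading order in the many-body problem.

### B. When it fails

Take $N_A=N_B+1$ and $L=1$, the illustrative example of Ref. [6]. The populations are relatively prime, and the minimizing pair is $(1,-1)$. All the hypotheses of the conjecture are met, and it predicts $\Delta(1)=N$. However, Eq. (6) gives

$$\Delta(1)/N\le C\sqrt{g/N}, \tag{32}$$

which vanishes throughout the range $g\ll N$. The heuristic argument for the conjecture assigned an energy of order $gN$ to the competing excitation. A sound wave costs at most a constant times $\sqrt{gN}$.

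More generally, for $1\le g\ll N$, Eqs. (5) and (6) show that a bounded pair $(m',n')$ gives

$$\Delta(L)\le K(m',n')+o(N)\quad\text{whenever}\quad|L-m'N_A-n'N_B|=o(\sqrt{N/g}).$$

This also limits the predicted sensitivity to individual atoms. Start from a fixed rational ratio and a multiple $L\in[0,N]$ of $N_0$, and add one atom. The old minimizing pair misses $L$ by only $O(1)$, so it still gives the upper bound up to $o(N)$. Part (b) allows only pairs that solved the old constraint, so the lower bound is unchanged up to $o(N)$. Hence $\Delta(L)/N$ has the same limit, even if the greatest common divisor drops to one.

## VI. SUMMARY AND OVERVIEW

For $1\le g\le N^{1-\eta}$ we have shown that the yrast energies of order $N$ of a miscible Bose mixture are governed by two integer winding numbers. For non-resonant pairs the kinetic-energy formula conjectured in Ref. [6] is correct to leading order, with the error bound of Eq. (31). Close to a rational population ratio it can fail, because sound carries a small mismatch in angular momentum. Equation (5) holds for any atom numbers and couplings and gives an exact form of the quasi-periodicity.

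The results are asymptotic, and we have not optimized the exponent $1/30$ or estimated the constants. The lower bound does not cover $g=N^{1-o(1)}$. We have also not determined the crossover in which a competing pair misses $L$ by an amount between $\sqrt{N/g}$ and $\sigma N$. We expect a linear Landau bound to govern that window, but we do not prove it.

## APPENDIX: ENERGY OF A CELL

We prove Eq. (9), using Neumann cells in the manner of Lieb and Yngvason [17]. The forms do not couple configurations with different sets of atoms in $J$. We may therefore fix these atoms and write $\nu=\nu_J$.

For $y\in J$ and $\tau>0$,

$$|u(y)|^2\ge\frac1{|J|}\int_J|u|^2-\tau\int_J|u'|^2-\frac1\tau\int_J|u|^2.$$

Apply this to each pair of atoms, with $\tau=c/(g|\nu|)$. The result is

$$\tfrac18T_J+V_J\ge\frac{\nu\cdot U\nu}{2|J|}-C\frac{g|\nu|}d-Cg^2|\nu|^3.$$

Let $M$ be a large constant. If $|\nu|\le MNd$, both error terms are $O(\gamma)$, because $g^2(Nd)^3=\gamma$. Completing the square and using the positive definiteness of $G$ gives Eq. (9).

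If $|\nu|>MNd$, keep only the interactions within the more numerous species, which has $\nu'\ge|\nu|/2$ atoms. Divide $J$ into $\lfloor\nu'/4\rfloor$ equal parts of length $d'$. Each part leaves at most one atom unpaired, so we can form at least $\nu'/4$ disjoint pairs, each within one part.

On such a part,

$$\frac1{d'}\int|u|^2\le2|u(y)|^2+2d'\int|u'|^2.$$

Since $gd'\le1$, each pair contributes at least $cg/d'$. Thus

$$\tfrac18T_J+V_J\ge cg|\nu|^2/d.$$

On the other hand, $\mu\cdot\nu\le(C/M)\,g|\nu|^2/d$. For $M$ large enough, Eq. (9) follows in this case too.
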